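\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\ov}{\overline}
\newcommand{\cb}{{\cal B}}
\newcommand{\ce}{{\cal E}}
\newcommand{\ch}{{\cal H}}
\newcommand{\cl}{{\cal L}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\begin{center}
{\bf\Large Lines and blocks in hypergraphs}\\
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
{\small A theorem of De Bruijn and Erd\H os says that a finite linear
  space has at least as many lines as points. Beaudou, Bondy, Chen,
  Chiniforooshan, Chudnovsky, Chv\'atal, Fraiman, and Zwols extended
  it to $3$-uniform hypergraphs in which no four vertices induce
  exactly two hyperedges: if such a hypergraph has $n$ vertices and no
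  line contains them all, then it has at least $n$ lines, and the
  extremal examples come from near-pencils, finite projective planes,
  and complements of Steiner triple systems. We give a short proof of
  this result, extremal examples included. It needs no induction and
  rests on the observation that the components of the vertex links fit
  together into a linear space. By a separate argument, we show that
  the lower bound holds whenever all the links are $P_4$-free.}

\section{Introduction}\label{sec.intro}

By a {\em linear space\/} we mean a pair $(V,\cb)$, where $V$ is a set
of $n\ge 2$ points and $\cb$ is a family of subsets of $V$, each of
size at least two and at most $n-1$, such that every two points lie
together in exactly one member of $\cb$. It is a {\em near-pencil\/} if
one member has size $n-1$ and all the others have size two; it is a
{\em finite projective plane\/} if, for some $k$, all members have size
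$k$ and $n=k(k-1)+1$. De Bruijn and Erd\H os~\cite{DE48} proved the
following.
\begin{quote}{\em Every linear space $(V,\cb)$ satisfies
    $\abs{\cb}\ge\abs{V}$. Equality holds if and only if it is a
    near-pencil or a finite projective plane.}
\end{quote}

Throughout, $\ch=(V,\ce)$ is a finite {\em $3$-uniform hypergraph\/}:
$\ce$ is a set of three-point subsets of $V$, called {\em
  hyperedges}. We abbreviate $\{u,v,w\}$ as $uvw$. Following Chen and
Chv\'atal~\cite{CC}, we associate with distinct vertices $u,v$ the {\em
  line\/}
\[
\ov{uv}\;=\;\{u,v\}\cup\{w: uvw\in\ce\}.
\]
Let us call $\ch$ {\em admissible\/} if no four of its vertices induce
exactly two hyperedges. In an admissible hypergraph, two vertices may
lie together in many lines. Nevertheless, Beaudou et
al.~\cite{BBC} showed that the De Bruijn - Erd\H os theorem extends to
these hypergraphs, with one new family of extremal examples. Their
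result is Theorem~\ref{thm.main} below; for its context, see
Chv\'atal's survey~\cite{Chv18}.

\medskip

The proof in~\cite{BBC} is the only earlier one that we know. It is an
induction on the number of vertices, with six terminal cases and
sixteen numbered claims. Like that proof, ours quotes two classical
results: the De Bruijn - Erd\H os theorem and the following theorem of
Seinsche~\cite{Sei}. (A graph is {\em $P_4$-free\/} if it contains no
chordless path on four vertices.)
\begin{quote}{\em If a $P_4$-free graph has at least two vertices,
    then it is disconnected or its complement is disconnected.}
\end{quote}

Two observations make the shorter proof possible. First, the components
of the links of {\em all\/} the vertices, taken together, form a linear
space as soon as one link is disconnected. This replaces the induction,
the discussion of maximal lines, and Subcases 2.1.1--2.1.3
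of~\cite{BBC}. Second, one can start from a vertex $p$ such that
$V\setminus\{p\}$ is not a line, since otherwise there is almost
nothing to prove. This removes Subcase 2.2.2 and its analysis of the
extremal hypergraphs.

\medskip

The remaining ingredients are not new. Lemma~\ref{lem.closed} and its
proof come from~\cite{BBC}, and our final count is that of its Subcase
2.2.1; both are given in full here. The $P_4$-freeness of links is also
the starting point of Gishboliner and Tomon~\cite{GT} in their work on
admissible hypergraphs. The sets that we call blocks turn out to be the
hypergraph version of the closure lines of
Chv\'atal~\cite{Chv04,Chv18}.

\section{A short proof of the generalized De Bruijn - Erd\H os theorem}
\label{sec.proof}

We say that $\ch$ {\em generates\/} a linear space $(V,\cb)$ if its
hyperedges are the three-point subsets of the members of $\cb$;
equivalently, if $\cb$ is its set of lines. We say that $\ch$ is the
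{\em complement of a Steiner triple system\/} if every two vertices lie
in exactly one triple outside $\ce$; equivalently, if every line misses
exactly one vertex. In this case each vertex lies in some triple
outside $\ce$, and so the lines are precisely the sets
$V\setminus\{x\}$ with $x\in V$.

\begin{theorem}[Beaudou et al.~\cite{BBC}]\label{thm.main}
  Suppose that an admissible hypergraph $\ch=(V,\ce)$ has $n\ge 2$
  vertices and $m$ distinct lines, and that $V$ is not a line. Then
  $m\ge n$. Furthermore, $m=n$ if and only if $\ch$ generates a
  near-pencil, generates a finite projective plane, or is the
  complement of a Steiner triple system.
\end{theorem}

The {\em link\/} of a vertex $p$ is the graph $\Sigma_p$ on
$V\setminus\{p\}$ whose edges are the pairs $xy$ with $pxy\in\ce$. A
{\em block\/} is a set that consists of some vertex $p$ and all the
vertices of one component of $\Sigma_p$. A set of vertices is {\em
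  closed\/} if it contains the line $\ov{xy}$ whenever it contains two
distinct vertices $x,y$. In the following three lemmas, $\ch$ is any
admissible hypergraph, with $n$ vertices and $m$ distinct lines.

\begin{lemma}\label{lem.closed}
  Every link is $P_4$-free and every block is closed.
\end{lemma}

\begin{proof}
  Admissibility, applied to four vertices $p,x,y,z$, gives
\begin{equation}\label{eq.rule}
xyz\;\begin{cases}
\in\ce & \text{if $x,y,z$ induce exactly two edges in $\Sigma_p$,}\\
\notin\ce & \text{if $x,y,z$ induce exactly one edge in $\Sigma_p$.}
\end{cases}
\end{equation}
If $a,b,c,d$ were a chordless path in $\Sigma_p$, then we would have
$abc,bcd\in\ce$ and $abd,acd\notin\ce$, contrary to admissibility.

\medskip

Now let a block $B$ consist of $p$ and a component of $\Sigma_p$. Given
distinct $x,y\in B$ and $z\notin B$, we must show that
$xyz\notin\ce$. As $z$ has no neighbour in the component, this is clear
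when $p$ is one of $x,y$, and it follows from (\ref{eq.rule}) when
$x,y$ are adjacent. Otherwise, since $\Sigma_p$ is $P_4$-free, a
shortest path from $x$ to $y$ has the form $x,w,y$. Then
(\ref{eq.rule}) gives $xyw\in\ce$ and $xwz,ywz\notin\ce$, and so
admissibility forces $xyz\notin\ce$.
\end{proof}

\begin{lemma}\label{lem.space}
  Every two vertices lie together in exactly one block.
\end{lemma}

\begin{proof}
  For distinct $u,v$, let $[u,v]$ be the block that consists of $u$ and
  the component of $\Sigma_u$ containing $v$. By this definition,
\begin{itemize}
\item[(i)] $w\in[u,v]$, $w\ne u$ $\;\Ra\;$ $[u,w]=[u,v]$.
\end{itemize}
A closed set that contains $u$ and another vertex $x$ contains all
neighbours of $x$ in $\Sigma_u$, since they lie in $\ov{ux}$. Hence
every closed set containing $u$ and $v$ contains $[u,v]$. By
Lemma~\ref{lem.closed}, $[v,u]$ is such a set; by symmetry, we get
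\begin{itemize}
\item[(ii)] $[u,v]=[v,u]$.
\end{itemize}
If distinct vertices $x,y$ lie in a block $[u,v]$, with $x\ne u$ say,
then (i) and (ii) give $[u,v]=[u,x]=[x,u]=[x,y]$. Thus $[x,y]$ is the
only block that contains both.
\end{proof}

\begin{lemma}\label{lem.count}
  If some link is disconnected, then $m\ge n$, with equality only if
  $\ch$ generates a near-pencil or a finite projective plane.
\end{lemma}

\begin{proof}
  Let $\cb$ be the set of blocks. The disconnected link provides a
  block other than $V$, and so Lemma~\ref{lem.space} shows that
  $V\notin\cb$ and that $(V,\cb)$ is a linear space. Each block contains
  a line by Lemma~\ref{lem.closed}, and no line is contained in two
  blocks by Lemma~\ref{lem.space}. With the De Bruijn - Erd\H os
  theorem, this gives $m\ge\abs{\cb}\ge n$.

\medskip

If $m=n$, then $(V,\cb)$ is a near-pencil or a finite projective plane,
and each block $B$ contains only one line. This line is $\ov{xy}$ for
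all distinct $x,y\in B$, and so it equals $B$. Hence $\cb$ is the set
of lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
  The hypergraphs in the three families have exactly $n$ lines; it
  remains to prove that $m\ge n$ and that no other hypergraph has
  $m=n$. If all $n$ sets $V\setminus\{x\}$ are lines, then $m\ge n$, and
  $m=n$ implies that every line misses exactly one vertex, so that
  $\ch$ is the complement of a Steiner triple system. We may therefore
  fix a vertex $p$ such that
\begin{equation}\label{eq.choice}
\text{neither $V$ nor $V\setminus\{p\}$ is a line.}
\end{equation}

Let $V_1,\ldots,V_k$, where $k\ge 1$, be the vertex sets of the
components of the complement of $\Sigma_p$, and put
$W_i=V_i\cup\{p\}$. The triples outside $\ce$ form an admissible
hypergraph, and each $W_i$ is one of its blocks. By
Lemma~\ref{lem.closed}, no triple outside $\ce$ has exactly two
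vertices in $W_i$. In other words, if $\cl_i$ is the set of lines
$\ov{uv}$ of $\ch$ with $u,v\in W_i$, then
\begin{equation}\label{eq.miss}
L\in\cl_i\;\;\Ra\;\; V\setminus L\subseteq W_i.
\end{equation}
Since $W_i\cap W_j=\{p\}$ whenever $i\ne j$, it follows from
(\ref{eq.choice}) and (\ref{eq.miss}) that $\cl_1,\ldots,\cl_k$ are
pairwise disjoint.

\medskip

For any $u\in V_i$, the line $\ov{pu}$ misses some vertex, which lies
in $V_i$ by (\ref{eq.miss}); hence $\abs{V_i}\ge 2$. The subgraph of
$\Sigma_p$ induced by $V_i$ is $P_4$-free and has a connected
complement, and so it is disconnected by Seinsche's theorem. This
subgraph is the link of $p$ in the admissible hypergraph $\ch_i$ that
$W_i$ induces in $\ch$. By Lemma~\ref{lem.count}, $\ch_i$ has at least
$\abs{W_i}$ distinct lines. These lines are the sets $L\cap W_i$ with
$L\in\cl_i$, and so
\[
m\;\ge\;\sum_{i=1}^k\abs{\cl_i}\;\ge\;\sum_{i=1}^k\abs{W_i}\;=\;n+k-1\;\ge\;n.
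\]
If $m=n$, then $k=1$ and $\ch=\ch_1$; by Lemma~\ref{lem.count}, $\ch$
generates a near-pencil or a finite projective plane.
\end{proof}

\section{A variation}\label{sec.var}

The proof of Theorem~\ref{thm.main} is now complete. We close with a
second route to its inequality, which needs only the $P_4$-freeness of
the links and does not use the De Bruijn - Erd\H os theorem. Its last
step is the classical matrix argument for Fisher's inequality, due to
Bose~\cite{Bos} and Majumdar~\cite{Maj}.

\medskip

Let $N[x]$ denote the set consisting of a vertex $x$ of a graph and its
neighbours. Weightings like those in the next lemma are known as
efficient fractional dominating functions, and the lemma itself may
well be known.

\begin{lemma}\label{lem.weights}
  The vertices of a $P_4$-free graph can be given nonnegative weights
  so that each set $N[x]$ has total weight $1$.
\end{lemma}

\begin{proof}
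  We use induction on the number of vertices; a single vertex gets
  weight $1$. By Seinsche's theorem, a larger graph splits into two
  nonempty parts with either no edges or all possible edges between
  them. Take weightings $w_1,w_2$ of the two parts, with totals
  $t_1,t_2\ge 1$. If there are no edges between the parts, keep these
  weights. Otherwise, use $c_1w_1$ and $c_2w_2$, where $c_1,c_2$ are
  nonnegative numbers with $c_1+c_2t_2=c_1t_1+c_2=1$. We can take
  $c_1=c_2=1/2$ if $t_1=t_2=1$, and
\[
c_1=\frac{t_2-1}{t_1t_2-1},\qquad c_2=\frac{t_1-1}{t_1t_2-1}
\]
if $t_1t_2>1$.
\end{proof}

\begin{theorem}\label{thm.rank}
  Let $(V,\ce)$ be a $3$-uniform hypergraph with $n\ge 2$ vertices. If
  all its links are $P_4$-free and $V$ is not a line, then the
  incidence vectors of its lines span ${\bf R}^V$. In particular, it
  has at least $n$ distinct lines.
\end{theorem}

\begin{proof}
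  Fix a vertex $p$, let $w$ be a weighting of $\Sigma_p$ as in
  Lemma~\ref{lem.weights}, and let $t_p$ be its total. Choose $x$ with
  $w(x)>0$ and choose $y$ outside $\ov{px}$. Since $N[y]$ has weight $1$
  and misses $x$, we have $t_p>1$.

\medskip

Multiply the incidence vector of each line $\ov{pu}$ by $w(u)$ and sum
over all $u\ne p$. As $\ov{pu}=\{p\}\cup N[u]$, the resulting vector has
entry $t_p$ at $p$ and entry $\sum_{u\in N[q]}w(u)=1$ at every other
vertex $q$. As $p$ ranges over $V$, these vectors form the rows of the
matrix $J+D$, where $J$ is the all-ones matrix and $D$ is diagonal with
positive entries $t_p-1$. This matrix is positive definite, and so its
rows span ${\bf R}^V$.
\end{proof}

The hypothesis of Theorem~\ref{thm.rank} is strictly weaker than that
of Theorem~\ref{thm.main}. For instance, let $V=\{1,2,3,4,5\}$ and let
$\ce$ consist of the triples with exactly two vertices in
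$\{1,2,3\}$. Each link is a four-cycle or a triangle plus an isolated
vertex, and $V$ is not a line, yet $1,2,4,5$ induce exactly two
hyperedges. We have not determined the extremal hypergraphs under the
weaker hypothesis.

\begin{question}
  Does every hypergraph that satisfies the hypothesis of
  Theorem~\ref{thm.rank} and has exactly $n$ distinct lines belong to
  one of the three families in Theorem~\ref{thm.main}?
\end{question}

\end{document}
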